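\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{namedtheorem}{\theoremname}
\newcommand{\theoremname}{}
\newenvironment{named}[1]{\renewcommand{\theoremname}{#1}\begin{namedtheorem}}{\end{namedtheorem}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\ssm}{\smallsetminus}
\DeclareMathOperator{\spn}{span}

\title{The crossing number of highly twisted plats and closed braids}
\author{Claude}
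\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57K10; Secondary 57K14, 57K32}
\keywords{crossing number, plats, twist regions, Jones polynomial, augmented links}

\begin{document}

\begin{abstract}
We prove that a plat diagram with sufficiently long twist regions has the least possible number of crossings, provided that it alternates along its left and right borders and that no even row has exactly one twist region of a given sign. The remaining signs are arbitrary. We prove a similar theorem for closed braids. This gives the exact crossing numbers of large families of non-adequate knots and links, on which the bound from the span of the Jones polynomial fails by an arbitrarily large amount. The main step is to show that the twist regions of the given diagram reappear in a minimal diagram.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Any diagram of a knot or link $K\subset S^3$ gives an upper bound for its crossing number $c(K)$. Showing that a diagram is \emph{minimal}, so that the bound is attained, is much harder. Tait's conjecture that reduced alternating diagrams are minimal stood for a century, until Kauffman, Murasugi and Thistlethwaite deduced it from the span of the Jones polynomial \cite{Kau87,Mur87,Thi87}. Polynomial invariants also settle the problem for adequate links \cite{Thi88}, for Montesinos links \cite{LT}, and for torus links and certain other homogeneous closed braids \cite{Mur91}.

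Further non-adequate families were found by Stoimenow \cite{Sto}, by Kalfagianni and Lee \cite{KL}, and by Kalfagianni and McConkey \cite{KM}. These results rest on an inequality which is an equality, or very nearly one, for the knots in question.

Lazarovich, Moriah, Pinsky and Purcell \cite{LMPP} recently showed that a link has at most one plat diagram of width $m\ge4$ and odd height $n\ge3$ with at least four crossings in each twist region, up to rotations. They asked whether this canonical diagram is minimal \cite[Question~1.3]{LMPP}. The twist regions of such a plat may have any signs, so the diagram is usually far from adequate.

In this paper we show that the answer is negative in general, and that it is positive for long twist regions under a condition on the signs. The \emph{plat of width $m$ and odd height $n$} with coefficients $a_{i,j}$ is the plat closure of the $2m$-strand braid $b_1\cdots b_n$, where
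\[
b_i=\prod_{j=1}^{m-1}\sigma_{2j}^{a_{i,j}}\quad(i\text{ odd}),\qquad
b_i=\prod_{j=1}^{m}\sigma_{2j-1}^{a_{i,j}}\quad(i\text{ even}).
\]
(The exponents in \cite{LMPP} are $-a_{i,j}$, which affects none of our statements.) The \emph{left border} consists of the first coefficient of every row and the second coefficient of rows $1$, $2$, $n-1$ and $n$. The \emph{right border} is defined in the same way, counting from the right. A border is \emph{alternating} if $(-1)^ia_{i,j}$ has constant sign on it.

\begin{theorem}\label{thm:plat}
For each $m\ge4$ and odd $n\ge3$ there is a number $N$ with the following property. Let $K$ be given by a plat of width $m$ and height $n$ with all $|a_{i,j}|\ge N$. Suppose that both borders are alternating, and that no even row has exactly one positive or exactly one negative coefficient. Then
\[ c(K)=\sum_{i,j}|a_{i,j}|. \]
\end{theorem}

Some hypothesis on the borders is needed, as the plat is never minimal when $a_{1,1}a_{2,1}>0$; see Proposition~\ref{prop:corner}. The borders contain at most $2n+8$ of the roughly $mn$ coefficients, and there is no condition on parities. The theorem covers non-adequate links for which the difference between $c(K)$ and the span of the Jones polynomial has order $mn$; see Remark~\ref{rem:inadequate}.

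The method applies equally to closed braids.

\begin{theorem}\label{thm:braid}
For each odd $k\ge3$ and even $n\ge4$ there is a number $N$ with the following property. Let $K$ be the closure of the $k$-strand braid
\[
\prod_{i=1}^{n}\ \prod_{\substack{1\le j<k\\ i+j\ \mathrm{odd}}}\sigma_j^{a_{i,j}},\qquad |a_{i,j}|\ge N .
\]
If some generator $\sigma_j$ occurs with exponents of only one sign, then $c(K)=\sum|a_{i,j}|$.
\end{theorem}

Both theorems come from a general statement. A \emph{template} $G$ is a diagram with its twist regions left blank, and $K(G,a)$ is the link obtained by putting $a_v$ half twists in the region $v$. The terms \emph{reduced} and \emph{balanced} are defined in Section~\ref{sec:templates}. For plats, being balanced is the condition on even rows above.

\begin{theorem}\label{thm:linear}
For every reduced template $G$ there is a number $N$ such that, for balanced $a$ with all $|a_v|\ge N$, the difference
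\[ \sum_v|a_v|-c(K(G,a)) \]
depends only on the signs and the parities of the $a_v$.
\end{theorem}

Theorem~\ref{thm:criterion} gives a criterion, in the form of a finite system of linear inequalities, for this difference to vanish. The closest earlier work is that of Baker and Motegi \cite{BM} on twisting along a single circle. For coherent twisting they determine the crossing number up to a bounded error, and they conjecture that it is eventually linear. Here all twist regions vary independently, and our aim is the exact value.

The proof has three steps. First, the Jones polynomial gives the crossing number up to a bounded error. We use its \emph{value} at a large real number to show that a minimal diagram has a bounded number of twist regions (Theorem~\ref{thm:twist}). For alternating links, Dasbach and Lin \cite{DL} read the twist number from two coefficients, and we borrow their way of counting twist regions. Second, hyperbolic Dehn filling identifies the long twist regions of a minimal diagram with those of the given one. This turns the problem into one about spatial graphs. Third, we bound the crossing number of the spatial graph by a weighted sum of crossing signs. Such sums go back to Taniyama's description of the Wu invariant \cite{Tan}, and were applied to crossing numbers of spatial graphs by Flapan, Fletcher and Nikkuni \cite{FFN}.

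The second step is a compactness argument, so our $N$ depends on the template and is not explicit. In particular we do not answer the following.

\begin{question}
Can $N$ be taken to be $4$, or any absolute constant, in Theorems~\ref{thm:plat} and~\ref{thm:braid}? Does Theorem~\ref{thm:linear} hold for unbalanced signs?
\end{question}

\subsection{Organisation}
Section~\ref{sec:templates} introduces templates and their augmented links. Section~\ref{sec:span} estimates the Jones polynomial from below, and Section~\ref{sec:twist} estimates it from above in terms of a minimal diagram. In Section~\ref{sec:circles} we match the crossing circles of the two diagrams and prove Theorem~\ref{thm:linear}. Crossing disks are matched in Section~\ref{sec:disks}, and the weighted sums are constructed in Section~\ref{sec:calibrations}. Theorems~\ref{thm:plat} and~\ref{thm:braid} are proved in Section~\ref{sec:proof}.

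\section{Templates}\label{sec:templates}

\begin{definition}
A \emph{template} is a connected $4$-valent graph $G\subset S^2$ in which, at every vertex, two opposite corners are designated as \emph{sides} and the other two as \emph{ends}. The vertices are called \emph{boxes}. Given an integer $a_v$ for each box, the diagram $D(G,a)$ is obtained by replacing each box $v$ by the $2$-braid $\sigma^{a_v}$, running from one end to the other. Here $\sigma$ is the crossing which is positive when both strands are oriented from the same end. We write $K(G,a)$ for the link, and $|a|=\sum_v|a_v|$.
\end{definition}

\begin{definition}
The \emph{nerve} of $G$ has a vertex in each face of $G$, an edge dual to each edge of $G$, and for each box a \emph{side edge} joining its two side faces. It divides $S^2$ into triangles. The template is \emph{reduced} if it has at least two boxes and its nerve has no loops or multiple edges.

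Give the side edge of $v$ the sign $\varepsilon_v$ of $a_v\ne0$. We call $a$, or $\varepsilon$, \emph{balanced} if no cycle of side edges has exactly one positive edge or exactly one negative edge.
\end{definition}

Reduced templates are the templates of prime, twist-reduced diagrams. Two faces of $G$ are called \emph{adjacent} if they share an edge of $G$.

\begin{example}\label{ex:plat}
In a plat, give the box containing the power of $\sigma_j$ in row $i$ the \emph{position} $(i,j)$. The boxes are then the points of $\{1,\dots,n\}\times\{1,\dots,2m-1\}$ with $i+j$ odd. The faces are the points with $i+j$ even, together with the outer face $O$. We refer to $i$ as the row and to $j$ as the column. Two inner faces are adjacent when they differ by $(\pm1,\pm1)$. The faces adjacent to $O$ are those in rows $1,n$ and columns $1,2m-1$. The box $(i,j)$ has sides $(i,j\pm1)$ and ends $(i\pm1,j)$, where a point outside the rectangle stands for $O$.

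For $m\ge4$ and $n\ge3$ this template is reduced. The side edges of an odd row form a path, and those of an even row form a cycle through $O$. So the condition on even rows in Theorem~\ref{thm:plat} says exactly that the signs are balanced.
\end{example}

\begin{example}\label{ex:braid}
The closed braids of Theorem~\ref{thm:braid} are described in the same way, with $i\in\ZZ/n$ and $1\le j\le k-1$. There are two more faces, which make up columns $0$ and $k$. The template is reduced. Since $k$ is odd, no row of side edges joins these two faces. So the side edges form a forest, and all signs are balanced.
\end{example}

Near one end of each box $v$ choose a \emph{crossing disk} $\Delta_v$, perpendicular to $S^2$ and meeting the two strands once each. Its boundary is the \emph{crossing circle} $C_v$. Changing $a_v$ by $2p$ is the same as performing $-1/p$ surgery on $C_v$. Hence the complement $X$ of $K(G,a)\cup\bigcup C_v$ depends only on the parities of the $a_v$. We recall its geometry, due to Agol and Thurston \cite[Appendix]{Lac}; see also \cite[Section~2]{Pur}.

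\begin{theorem}\label{thm:FAL}
If $G$ is reduced, then $X$ is hyperbolic, and it is the union of two isometric right-angled ideal polyhedra with white and shaded faces.
\begin{enumerate}
\item In each polyhedron the white faces correspond to the faces of $G$. Their planes are bounded by a circle packing whose tangency graph is the nerve. The ideal vertices are the tangency points. A side edge gives a vertex at the corresponding crossing circle, and the other vertices are at $K(G,a)$.
\item The shaded faces are the ideal triangles over the interstices of the packing. They are halves of crossing disks.
\item An isometric involution $\iota$ of $X$ exchanges the polyhedra. Its fixed set is the union of the white faces.
\end{enumerate}
\end{theorem}

A \emph{cone} $\calA$ is the set of all vectors $a$ with prescribed signs and parities. A template has finitely many cones. We write $a\to\infty$ to mean that every $|a_v|$ tends to infinity. By Thurston's Dehn filling theorem, $K(G,a)$ is hyperbolic when $G$ is reduced and all $|a_v|$ are large.

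\section{The span of the Jones polynomial}\label{sec:span}

We normalise the Kauffman bracket so that every circle, including the last, contributes $\delta=-A^2-A^{-2}$. Put
\[ t=A^4,\qquad Q=\delta^2=t+2+t^{-1}. \]
Up to sign and a power of $A$, the bracket of a diagram of $K$ is $\delta\,V_K(t^{-1})$, where $V_K$ is the Jones polynomial. For a graph $H$, let $k(H)$ be its number of components and $r(H)=|V(H)|-k(H)$ its rank. A set of edges is identified with the corresponding spanning subgraph.

Shade the faces of a connected diagram in checkerboard fashion, and let $\Gamma$ be the Tait graph on the shaded faces. The state which joins the shaded faces exactly at the edges in $Y$ has
\begin{equation}\label{eq:circles}
2k(Y)+|Y|-|V(\Gamma)|
\end{equation}
circles.

For a graph with edge weights $w_e$, put $Z(H)=\sum_{Y}Q^{k(Y)}\prod_{e\in Y}w_e$, where $Y$ runs over all sets of edges. The next lemma is due to Jackson and Sokal \cite{JS}; we include the short proof.

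\begin{lemma}\label{lem:JS}
Let $0<Q<1$ and $I=\{w\in\RR:|1+w|<\sqrt{1-Q}\}$. If $H$ has no loops or bridges and all its weights lie in $I$, then $(-1)^{r(H)}Z(H)>0$.
\end{lemma}

\begin{proof}
The interval $I$ consists of negative numbers and is preserved by $w\mapsto Q/w$. Also $Q+w+w'<0$ for $w,w'\in I$. We induct on the number of edges. Up to powers of $Q$, the sum $Z$ is multiplicative over blocks, so assume that $H$ is a block. If $H$ has two edges, then $Z(H)=Q\bigl(Q-1+(1+w)(1+w')\bigr)<0$.

Suppose $H$ has more edges. Two parallel edges can be replaced by one with $1+w''=(1+w)(1+w')$. Two edges forming a cut can be replaced, on contracting one of them, by one with $1+Q/w''=(1+Q/w)(1+Q/w')$; this lowers the rank by one and extracts the negative factor $Q+w+w'$. In both cases $w''\in I$. If there is no pair of either kind, then $H\ssm e$ and $H/e$ have no loops or bridges, and we use $Z(H)=Z(H\ssm e)+w_eZ(H/e)$.
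\end{proof}

\begin{proposition}\label{prop:span}
Let $\calA$ be a balanced cone of a template $G$, and write $V_a$ for the Jones polynomial of $K(G,a)$. As $a\to\infty$ in $\calA$:
\begin{enumerate}
\item $|a|-\spn V_a$ is eventually equal to a constant $d$;
\item for all but finitely many real $t>1$, the ratio $|V_a(t)V_a(t^{-1})|/t^{|a|}$ has a positive limit.
\end{enumerate}
\end{proposition}

\begin{proof}
We diagonalise the twists, as in \cite{CK}. Let $U$ be the cup-cap tangle and $\pi=1-U/\delta$ the Jones--Wenzl idempotent. Then $\sigma^p=A^p\pi+(-A^{-3})^p\,U/\delta$. For a set $S$ of boxes, let $Z_S(A)$ be the rational function obtained by putting $\pi$ in the boxes of $S$ and $U/\delta$ in the others. Then
\[
\langle D(G,a)\rangle=\sum_S\pm Z_S(A)\,A^{\sum_{v\in S}a_v-3\sum_{v\notin S}a_v}.
\]
The exponent is largest when $S$ is the set of positive boxes, and smallest when $S$ is the set of negative boxes. These two exponents differ by $4|a|$, and each differs from all the others by at least $4\min|a_v|$. So both claims follow once $Z_S\ne0$ for these two sets.

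Shade the faces of $G$, and let $\Gamma$ be the Tait graph, with one edge for each box. By \eqref{eq:circles}, $Z_S$ is a nonzero multiple of $Z(H)$, where $H$ is obtained from $\Gamma$ as follows. A box with shaded sides gets weight $-1$ if it is in $S$, and is contracted otherwise. A box with shaded ends gets weight $-Q$ if it is in $S$, and is deleted otherwise.

A loop of weight $-1$ in $H$ would come from a cycle of side edges, through shaded faces, with exactly one edge in $S$. By planar duality, a bridge of weight $-Q$ would come from such a cycle through unshaded faces. Neither exists, as the signs are balanced. Each remaining loop or bridge contributes a factor $\pm(1-Q)$. For $0<Q<1$ both $-1$ and $-Q$ lie in $I$, so $Z(H)\neq0$ by Lemma~\ref{lem:JS}.
\end{proof}

\section{Twist regions in minimal diagrams}\label{sec:twist}

Let $E$ be a minimal diagram of a hyperbolic link. It is connected and prime, so its Tait graphs $\Gamma$ and $\Gamma^*$ have no loops or cut vertices. After flypes we may assume that $E$ is \emph{twist-reduced}: crossings whose edges are parallel in $\Gamma$, or in $\Gamma^*$, lie in the same twist region. A twist region is thus a parallel class in one Tait graph, and in the other it is a path whose inner vertices have degree two. By minimality each twist region is alternating.

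\begin{theorem}\label{thm:twist}
For all $b$ and $d$ there is a number $Q_0$ with the following property. Let $K$ be a hyperbolic link whose group is generated by $b$ meridians, with $c(K)-\spn V_K\le d$. Let $E$ be a twist-reduced minimal diagram of $K$ with $\tau$ twist regions. If $t>1$ and $Q=t+2+t^{-1}$ is a prime number larger than $Q_0$, then
\[ |V_K(t)\,V_K(t^{-1})|\le t^{\,c(K)+2d}\,e^{-\tau/(10t)}. \]
\end{theorem}

We keep these hypotheses for the rest of the section, and put $c=c(K)$. The idea is to bound the bracket by a weighted count of graph colourings, in which a definite proportion of the twist regions impose a constraint.

Let $P$ be the set of crossings whose $A$-smoothing separates the shaded faces, and $P'$ its complement. These sets define four spanning subgraphs $\Gamma_P,\Gamma_{P'},\Gamma^*_P,\Gamma^*_{P'}$. Put
\[ g=r(\Gamma_P)+r(\Gamma_{P'})-r(\Gamma)=r(\Gamma^*_P)+r(\Gamma^*_{P'})-r(\Gamma^*), \]
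where the second equality is planar duality. Thus the four ranks add up to $c+2g$. By \eqref{eq:circles}, the all-$A$ and all-$B$ states have $c+2-2g$ circles between them, so $g$ is the Turaev genus of $E$. The usual degree estimate \cite{Tur} gives $\spn V_K\le c-g$, and hence $g\le d$.

For each of the four graphs, define its \emph{core} as follows. Shorten to three edges every twist region which appears in it as a longer path. Replace each parallel class by one edge. Then delete vertices of degree at most one until none is left. A core is a simple planar graph, possibly empty, with all degrees at least two.

The first Betti number $\beta$ of a core is the number of parallel classes of the original graph minus its rank. A twist region with $p$ crossings gives $p+1$ parallel classes in the four graphs together. Therefore
\begin{equation}\label{eq:betti}
\sum_{\text{cores }H}\beta(H)=(c+\tau)-(c+2g)=\tau-2g.
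\end{equation}

The following lemma uses Coxeter quotients in the manner of \cite{BZ,BBK}.

\begin{lemma}\label{lem:common}
In a core, at most $M=b+2d+2$ vertices of degree two have the same pair of neighbours.
\end{lemma}

\begin{proof}
By symmetry, consider the core of $\Gamma_P$. Call a vertex of $\Gamma$ \emph{mixed} if it meets edges of both $P$ and $P'$. We claim that a component of $\Gamma_P$ contains at most $2g$ mixed vertices. Form the connected bipartite graph whose nodes are the components of $\Gamma_P$ and of $\Gamma_{P'}$, with one edge for each vertex of $\Gamma$. Its Betti number is $g$. The edges given by unmixed vertices lead to leaves; remove them with these leaves. If any edge remains, then every remaining node has degree at least two, because $\Gamma$ has no cut vertex. Since $\sum(\deg-2)=2g-2$, every degree is at most $2g$, as claimed.

Now let $w_1,\dots,w_p$, with $p\ge3$, be vertices of degree two in the core, all with neighbours $u$ and $v$. Since $u$ and $v$ have degree at least three, no edge of the core at $w_j$ comes from a shortened path. The components of $\Gamma_P\ssm\{u,v\}$ containing the $w_j$ are distinct, and each is attached to the rest of $\Gamma_P$ only at $w_j$. At least $p-2g$ of them contain no mixed vertex. As $\Gamma$ has no cut vertex, each of these is the single vertex $w_j$.

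Such a vertex $w_j$ meets just two twist regions, which join it to $u$ and to $v$, and both lie in $P$. They form a tangle $T_j$. The diagram $E$ is the closure of a cyclic sum of tangles, lying between the faces $u$ and $v$, and the $T_j$ are among the summands. Joining the two left ends of $T_j$, and also its two right ends, gives a $(2,\ell_j)$ torus link with $|\ell_j|\ge2$. Choose a prime $\ell'_j$ dividing $\ell_j$. The arcs of $T_j$ can then be labelled by reflections generating the dihedral group of order $2\ell'_j$, so that the Wirtinger relations hold, both left ends have a label $s_j$, and both right ends have a label $s'_j$. Any two distinct reflections are Coxeter generators of this dihedral group.

Suppose that $s_j\ne s_j'$ for at least three indices. The corresponding tangles cut the cyclic sum into stretches. Label all the arcs of each stretch by one generator, and impose on consecutive generators the dihedral relation of the tangle between them. For each $T_j$ with $s_j=s_j'$, add a new generator, satisfying a dihedral relation with the generator of its stretch, and use it to relabel the interior of $T_j$. If $s_j\neq s_j'$ for at most two indices, ignore those tangles and use a single stretch. In either case the link group maps onto a Coxeter group of rank at least $p-2g-1$, with meridians going to reflections.

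A Coxeter group of rank $\rho$ cannot be generated by fewer than $\rho$ reflections. Indeed, in the geometric representation on $\RR^\rho$, the image of $\gamma-1$ lies in the span of the roots of the generating reflections for every group element $\gamma$. So this span contains all the simple roots. Hence $p-2g-1\le b$.
\end{proof}

\begin{lemma}\label{lem:edges}
A core $H$ has a set of at least $\beta(H)/4$ edges, all of whose endpoints have degree at most $120M$, and whose removal does not increase the number of components.
\end{lemma}

\begin{proof}
Call a vertex \emph{high} if its degree exceeds $120M$, and \emph{low} otherwise. Let $h$ be the number of high vertices, and put $\beta=\beta(H)$. Since $\sum(\deg-2)\le2\beta$, we have $h\le 2\beta/(119M)$. Let $L$ be the set of edges with both endpoints low. The largest subset of $L$ whose removal does not increase the number of components has size $\rho=\beta-\beta(H\ssm L)$.

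Let $z$ be the number of low vertices with no high neighbour. Let $y$ be the number of low vertices with both a high and a low neighbour. Then $2|L|\ge2z+y$ and $k(H\ssm L)\le h+z$. So $\rho\ge|L|-h-z$, which gives $y\le2\rho+2h$.

Next, $\beta(H\ssm L)$ is at most the number of edges between high vertices, plus $j-1$ for each low vertex with $j\ge2$ high neighbours. By planarity there are at most $3h$ edges between high vertices. Also by planarity, the low vertices with $j\ge3$ send at most $6h$ edges to high vertices. Finally, at most $3h$ pairs of high vertices have a common neighbour of degree two, so by Lemma~\ref{lem:common} at most $3Mh+y$ low vertices have $j=2$. Thus
\[ \beta-\rho\le 9h+3Mh+y\le 2\rho+14Mh\le2\rho+\beta/4. \qedhere\]
\end{proof}

Let $\FF$ be the field with $Q$ elements. Put $x=1/t$ and $\lambda=1+t$, so that $Q=\lambda^2/t$. Define $f\colon\FF\to\RR$ by $f(0)=-x$ and $f(u)=1$ for $u\ne0$; then $\sum_uf(u)=\lambda$. For a colouring $\kappa\colon V(H)\to\FF$, let $d\kappa(e)$ be the difference of the colours at the ends of an oriented edge $e$, and put
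\[ \Phi(H)=Q^{-k(H)}\lambda^{-r(H)}\sum_\kappa\prod_{e}|f(d\kappa(e))|. \]

\begin{lemma}\label{lem:gain}
If $Q$ is large in terms of $M$, then every core $H$ satisfies
\[ \Phi(H)\le\exp\bigl(2x^2r(H)-x\beta(H)/8\bigr). \]
\end{lemma}

\begin{proof}
Remove the edges given by Lemma~\ref{lem:edges}. Since $|f|\le1$, the value of $\Phi$ is now at most its value on a spanning forest, which is $(1+2x/\lambda)^{r(H)}\le e^{2x^2r(H)}$.

Put the edges back one at a time. Adding an edge $vw$ multiplies $\Phi$ by $1-(1-x)p$, where $p$ is the probability that $\kappa(v)=\kappa(w)$ when colourings are weighted by the edges already present. Condition on all the other colours. Then $\kappa(v)$ and $\kappa(w)$ are independent, and all their values have weight at most $1$. At least $Q-240M$ values have weight exactly $1$ for both. So $p\ge(Q-240M)/Q^2$, and for large $Q$ the factor is at most $e^{-x/2}$.
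\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:twist}]
Let $A=t^{1/4}$ and $V=V(\Gamma)$. By \eqref{eq:circles}, the bracket has the Potts model expansion (compare \cite{Jon})
\[
\langle E\rangle=\delta^{-|V|}\sum_{\kappa\colon V\to\FF}\ \prod_{e\in P}\bigl(A+A^{-1}\delta\,[d\kappa(e)=0]\bigr)\prod_{e\in P'}\bigl(A^{-1}+A\delta\,[d\kappa(e)=0]\bigr),
\]
where square brackets denote indicator functions. The factor of $e\in P$ is $Af(d\kappa(e))$. The factor of $e\in P'$ is $(A/\delta)\sum_{u\in\FF}f(u)\chi(u\,d\kappa(e))$, where $\chi$ is a nontrivial additive character of $\FF$.

Expand the second product as a sum over $u\in\FF^{P'}$. Adding a constant to $\kappa$ on a component of $\Gamma_P$ does not change the first product, so only those $u$ which are flows on $\Gamma/P$ contribute. By planar duality these are the functions $d\kappa^*$ for colourings $\kappa^*$ of $\Gamma^*_{P'}$, and each arises $Q^{k(\Gamma^*_{P'})}$ times. Hence
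\[
\langle E\rangle=\frac{A^c\,\delta^{-|V|-|P'|}}{Q^{k(\Gamma^*_{P'})}}\sum_{\kappa,\kappa^*}\chi\Bigl(\sum_{e\in P'}d\kappa(e)\,d\kappa^*(e)\Bigr)\prod_{e\in P}f(d\kappa(e))\prod_{e\in P'}f(d\kappa^*(e)).
\]

Consider a twist region which is a path of length $p>3$ in $\Gamma_P$ or in $\Gamma^*_{P'}$. The argument of $\chi$ does not involve the colours of its inner vertices. In the first case these vertices meet no edge of $P'$. In the second case the edges are parallel in $\Gamma$, and the sum telescopes. Summing over these colours therefore gives the convolution power
\[ f^{*p}(u)=\lambda^p\left(\frac{1-(-x)^p}{Q}+(-x)^p\,[u=0]\right). \]
For $p\ge3$ this lies between $(1-2x^2)\lambda^p/Q$ and $(1+2x^2)\lambda^p/Q$. So $|f^{*p}|\le e^{5x^2}\lambda^{p-3}\,|f|^{*3}$. Perform these summations first, and then take absolute values. Apart from a factor $e^{5x^2}$ for each such path, we obtain the bound
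\[
A^c\,Q^{k(\Gamma_P)-(|V|+|P'|)/2}\,\lambda^{r(\Gamma_P)+r(\Gamma^*_{P'})}\,\Phi(\overline{\Gamma}_P)\,\Phi(\overline{\Gamma}{}^*_{P'})
\]
for $|\langle E\rangle(A)|$, where the bar means that the paths have been shortened to length three. The same bound holds for $|\langle E\rangle(A^{-1})|$ with $P$ and $P'$ exchanged. The product of the two explicit factors is
\[ A^{2c}\,Q^{1-g-c/2}\,\lambda^{c+2g}=Q\,t^{c+g}. \]

Deleting a parallel edge does not decrease $\Phi$, and deleting a leaf divides it by $1+2x/\lambda\le e^{2x^2}$. The ranks of the four shortened graphs add up to at most $4\tau$, and at most $\tau$ paths were shortened. So Lemma~\ref{lem:gain} and \eqref{eq:betti} give
\[
|V_K(t)V_K(t^{-1})|=\frac{|\langle E\rangle(A)\,\langle E\rangle(A^{-1})|}{Q}\le t^{c+g}\exp\Bigl(13x^2\tau-\frac{x(\tau-2g)}{8}\Bigr).
\]
For $x\le1/520$ the right side is at most $t^{c+2d}e^{-x\tau/10}$.
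\end{proof}

\section{Matching the crossing circles}\label{sec:circles}

In this section $G$ is a reduced template and $\calA$ is a balanced cone. We use the following form of the Dehn filling theorem \cite{Thu}, \cite[Chapter~E]{BP}. Fill some cusps of a finite volume hyperbolic manifold along slopes which all tend to infinity. Then the filled manifolds are eventually hyperbolic, and the cores form a geodesic link whose length tends to zero. The lengths of all other primitive closed geodesics are bounded away from zero, and the shapes of the unfilled cusps converge to their original shapes.

\begin{proposition}\label{prop:match}
Let $a^k\to\infty$ in $\calA$. For infinitely many $k$, the link $K(G,a^k)$ has a minimal diagram $E$ containing disjoint nonempty twist boxes $B_v$, indexed by the boxes $v$ of $G$, such that:
\begin{enumerate}
\item an orientation preserving homeomorphism of $S^3$ takes the link of $E$ to $K(G,a^k)$, and takes the crossing circle of $B_v$ to $C_v$ for every $v$;
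\item the twists in $B_v$ have sign $\varepsilon_v$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $K_k=K(G,a^k)$, and let $M_k$ be its exterior, which we may assume to be hyperbolic. We pass to subsequences freely.

\smallskip
\textbf{Step 1.} \emph{There are minimal diagrams with a common template.}
The diagrams $D(G,a)$ can be drawn with a bounded number of maxima, so the link groups are generated by a bounded number of meridians. By Proposition~\ref{prop:span}(1),
\begin{equation}\label{eq:rough}
|a|-d=\spn V_a\le c(K(G,a))\le|a|
\end{equation}
for all $a\in\calA$ with sufficiently large entries. Fix a value of $t$ allowed by both Proposition~\ref{prop:span}(2) and Theorem~\ref{thm:twist}. Comparing the two, we see that twist-reduced minimal diagrams of $K_k$ have a bounded number of twist regions.

So along a subsequence there are minimal diagrams $E_k=D(G',b^k)$, where $G'$ is a fixed template, and each coordinate of $b^k$ is either constant or tends to $+\infty$ or $-\infty$ with constant parity. Call the boxes of the second kind \emph{long}. Among all such choices, over all subsequences, take one with the fewest long boxes; we no longer require $E_k$ to be twist-reduced. Regard $K_k$ as the link of $E_k$, and let $C'_j$ be the crossing circles of the long boxes. For large $k$:
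\begin{itemize}
\item[(a)] no $C'_j$ bounds a disk meeting $K_k$ at most once;
\item[(b)] no two of the $C'_j$ cobound an annulus in $M_k$.
\end{itemize}
If (a) failed, twisting along $C_j'$ would not change the link, and we could remove two crossings from $E_k$. Suppose that (b) failed for infinitely many $k$. The two circles have linking number zero, so the annulus meets them in longitudes, and a full twist along one has the same effect as a full twist along the other. We could then move all but at most one crossing from one box to the other. This would reduce either the number of crossings or the number of long boxes.

\smallskip
\textbf{Step 2.} \emph{The exterior $X'$ of $K_k\cup\bigcup C'_j$ is hyperbolic.}
The manifold $X'$ does not depend on $k$, and $M_k$ is obtained from it by filling along slopes that tend to infinity. An essential sphere in $X'$ would bound a ball in $M_k$ containing one of the unknots $C'_j$, contrary to (a). So $X'$ is irreducible. Its torus decomposition cuts it into hyperbolic and Seifert fibred pieces, none of which is a solid torus or $T^2\times I$. For a piece $Y$, let $Y_k\subset M_k$ be its union with the adjacent filling solid tori.

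If $Y$ is hyperbolic, then so is $Y_k$ for large $k$. If $Y$ is Seifert fibred, then for large $k$ the fibration extends over $Y_k$, with the circles $C'_j\subset Y_k$ as fibres. The distance from the filling slope to any fixed slope other than the longitude of $C'_j$ tends to infinity. So each such $C'_j$ is either an exceptional fibre, or a regular fibre which has linking number zero with nearby fibres.

Suppose that $Y_k$ is a solid torus. As $Y$ is neither a solid torus nor $T^2\times I$, some $C'_j$ is a regular fibre. Regular fibres are $(p,q)$-cables of the core with $p\ge1$, and two of them have linking number $pq$. So $(p,q)=(1,0)$, and there is no exceptional fibre. Then $Y\neq T^2\times I$ forces two of the circles to be regular fibres, contrary to (b).

Hence every $Y_k$ has incompressible boundary. The tori of the decomposition are therefore incompressible in $M_k$, and so boundary parallel. It follows that one piece $Y^0$ is hyperbolic, with $Y^0_k\cong M_k$, and that every other $Y_k$ is a product $T^2\times I$ in a collar of a component of $K_k$. Such a piece $Y$ is Seifert fibred, and $Y_k$ contains some $C'_j$. This circle is a regular fibre, parallel to a $(p,q)$-curve on $\partial M_k$ with $pq=0$. By (a) it is not a meridian, so it is a longitude. By (b) it is the only circle in that collar.

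So if there is such a piece, it is the product of a pair of pants with a circle, and it lies between $Y^0$ and a component of $K_k$. The meridian of that component meets the fibre once. Push it through $Y_k$ to $\partial Y^0$. The resulting slope changes by one fibre for each full twist along $C'_j$, so it tends to infinity with $k$. The length of this meridian, on a cusp torus of $M_k$ scaled to have area one, therefore tends to infinity. But $M_k$ is also a long filling of the manifold $X$ of Theorem~\ref{thm:FAL}, in which the meridians of $K_k$ are fixed slopes, so these lengths are bounded. This contradicts Mostow--Prasad rigidity. Thus $X'=Y^0$.

\smallskip
\textbf{Step 3.} \emph{The circles and their signs agree.}
The manifold $M_k$ is a long filling of both $X$ and $X'$. For a small $\eta>0$ and all large $k$, each of the two sets of cores is therefore the set of primitive geodesics shorter than $\eta$. By Mostow--Prasad rigidity and \cite{Wal}, an equivalence between the links of $E_k$ and $D(G,a^k)$ is isotopic on the exterior to an isometry. So it can be chosen to take $\bigcup C'_j$ to $\bigcup C_v$. This labels the long boxes as $B_v$, and proves (1).

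By (1), adding the same number of full twists to $B_v$ and to $v$ gives equivalent links. Suppose that $B_v$ has sign $-\varepsilon_v$. Then we can increase $|a_v^k|$ by more than $d$ while lowering the number of crossings of $E_k$. This contradicts \eqref{eq:rough}, and proves (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Fix a balanced cone. By \eqref{eq:rough}, the integer $\omega(a)=|a|-c(K(G,a))$ is bounded as $a\to\infty$. Let $\omega_0$ be its upper limit, and choose $a^k\to\infty$ with $\omega(a^k)=\omega_0$. Take $k$ and $E$ from Proposition~\ref{prop:match}. Suppose that $a$ lies in the cone and that $|a_v|\ge|a_v^k|$ for all $v$. Adding full twists to the boxes $B_v$ gives a diagram of $K(G,a)$ with $|a|-\omega_0$ crossings, so $\omega(a)\ge\omega_0$. Hence $\omega(a)=\omega_0$ whenever all $|a_v|$ are large.
\end{proof}

\section{Crossing disks}\label{sec:disks}

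The homeomorphism of Proposition~\ref{prop:match} need not take crossing disks to crossing disks, because a twist region may be moved by a flype. We show that nothing else can happen. A general classification of thrice-punctured spheres in fully augmented link complements is given in \cite{MRSZT}; we prove the case that we need.

A \emph{detour} for a box $v$ is a face $F$ which is adjacent to both side faces of $v$, but is not one of its end faces. It determines a twice-punctured disk $\Delta_{v,F}$ with boundary $C_v$. This disk meets the projection sphere in an arc running from one side face, across $F$, to the other.

\begin{lemma}\label{lem:disks}
Let $G$ be reduced. Let $\Delta'_v$ be disjoint disks with $\partial\Delta_v'=C_v$, each meeting $K(G,a)$ transversally in two points. Then each $\Delta'_v$ is isotopic in $X$ to $\Delta_v$, or to $\Delta_{v,F}$ for a detour $F$. These isotopy classes determine $\bigcup\Delta'_v$ up to isotopy.
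\end{lemma}

\begin{proof}
The disks give disjoint, non-parallel, incompressible thrice-punctured spheres in $X$. Each is isotopic to a totally geodesic one \cite{Ada}. The geodesic representatives are again disjoint, and the isotopies can be performed simultaneously \cite{Wal}. This gives the last statement, and we may assume that $\Delta'=\Delta_v'$ is totally geodesic.

Work in the upper half-space, with a lift of the cusp of $C_v$ at $\infty$. Scale so that the white planes through $\infty$ lie over the lines $\operatorname{Re}z\in\ZZ$. The longitude of $C_v$ is translation by $2$. So $\Delta'$ lifts to a vertical plane $\Pi$, parallel to the shaded planes through $\infty$. If $\Pi$ is one of these planes, then $\Delta'=\Delta_v$. Suppose it is not.

Reflection in a vertical white plane is a lift of $\iota$, and it preserves $\Pi$. Thus $\iota$ acts on $\Delta'$ as a reflection. Its fixed set enters all three cusps of $\Delta'$, because the meridians of $K(G,a)$, like the longitude of $C_v$, cross the white surface. So the white surface cuts $\Delta'$ perpendicularly along its three seams. One of the resulting triangles lifts to $\Pi$ with vertices $\infty$, $z$ and $z+1$, where $\operatorname{Re}z=0$ and the last two vertices are cusps of $K(G,a)$. The circle $S$ with diameter $[z,z+1]$ bounds a white plane, and is tangent to the lines $\operatorname{Re}z=0$ and $\operatorname{Re}z=1$.

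The segment $[z,z+1]$ crosses the rectangle under some polyhedron $R$ with a vertex at $\infty$. White planes do not cross each other. So $S$ lies either in a closed disk of the circle packing of $R$, or in the closure of an interstice. The only interstices touching both lines are the two with a vertex at $\infty$. A circle of diameter one in either of these has its centre outside the rectangle. Hence $S$ lies in a disk of the packing, and by comparing diameters it is a circle of the packing.

Thus $S$ corresponds to a face $F$ adjacent to both side faces of $v$. It is a detour, since $\Pi$ is not shaded. The triangle is spanned by three vertices of $R$, and its union with its mirror image is $\Delta_{v,F}$.
\end{proof}

\section{Calibrations}\label{sec:calibrations}

For an oriented edge $e$ of a template, let $e_l$ and $e_r$ be the faces on its left and right. Given a symmetric real function $q$ on pairs of faces, put
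\[ W_q(e,e')=q(e_l,e'_r)+q(e_r,e'_l)-q(e_l,e'_l)-q(e_r,e'_r). \]

\begin{definition}
The function $q$ is a \emph{calibration} of $(G,\varepsilon)$ if:
\begin{itemize}
\item[(C1)] $q(F,F')=0$ when $F$ and $F'$ are equal or adjacent;
\item[(C2)] $q(F,F')=\varepsilon_v$ when $F$ and $F'$ are the side faces of the box $v$;
\item[(C3)] $|W_q(e,e')|\le1$ for all edges $e,e'$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:calibration}
Let $a$ have signs $\varepsilon$, and suppose that $(G,\varepsilon)$ has a calibration. Let $E$ be a diagram with some marked twist boxes. Suppose that an orientation preserving homeomorphism of $S^3$ takes the link of $E$ to $K(G,a)$, and the crossing disks of the marked boxes onto $\bigcup\Delta_v$. Then $E$ has at least $|a|$ crossings.
\end{lemma}

\begin{proof}
Up to isotopy, a crossing disk contains a unique arc joining its two punctures. Thicken this arc along the link to a small rectangle, and regard the rectangle as a rigid $4$-valent vertex. Both $E$ and $D(G,a)$ become diagrams, with no new crossings, of the same rigid vertex spatial graph. Its underlying graph is $G$. For any diagram of this spatial graph, put
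\[ J=\sum_{p}\operatorname{sign}(p)\,W_q(e_p,e'_p), \]
where $e_p$ and $e'_p$ are the edges that meet at the crossing $p$. The terms do not depend on the orientations of the edges.

Two such diagrams are related by Reidemeister moves, by passing a strand over or under a vertex, and by turning a vertex over \cite{Kau89}. The second and third Reidemeister moves clearly preserve $J$. The first does too, since $W_q(e,e)=0$ by (C1). At a vertex, orient two consecutive edges $e_1,e_2$ inwards, and the other edges $e_3,e_4$ outwards. By the definition of $W_q$,
\[ W_q(e_1,\cdot)+W_q(e_2,\cdot)=W_q(e_3,\cdot)+W_q(e_4,\cdot). \]
So passing a strand across the vertex preserves $J$. This identity and $W_q(e_i,e_i)=0$ also give $W_q(e_1,e_2)=W_q(e_3,e_4)$. Turning the vertex over creates a crossing of $e_1$ with $e_2$, and a crossing of the opposite sign of $e_3$ with $e_4$. So it preserves $J$ as well.

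In $D(G,a)$, the crossings of the box $v$ are between the two edges at one of its ends. Orient these edges in parallel. By (C1) and (C2), the value of $W_q$ on them is $\varepsilon_v$, so $J=|a|$. By (C3), each crossing of $E$ contributes at most $1$ to $J$.
\end{proof}

\begin{theorem}\label{thm:criterion}
Let $G$ be a reduced template without detours, and let $\varepsilon$ be balanced. If $(G,\varepsilon)$ has a calibration, then $D(G,a)$ is minimal whenever $a$ has signs $\varepsilon$ and all $|a_v|$ are sufficiently large.
\end{theorem}

\begin{proof}
Fix the parities. By Theorem~\ref{thm:linear}, it suffices to prove minimality along one sequence $a^k\to\infty$. Take the minimal diagrams $E$ of Proposition~\ref{prop:match}. By Lemma~\ref{lem:disks}, the homeomorphism can be chosen to match the crossing disks. Now apply Lemma~\ref{lem:calibration}.
\end{proof}

For plats we start from a calibration of the infinite grid. Let $s(i,j)\in[-1,1]$ be given for all $(i,j)\in\ZZ^2$ with $i+j$ odd. For a point $u=(i,j)$ with $i+j$ even, put
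\begin{align*}
q_0\bigl(u,(i,j+2)\bigr)&=s(i,j+1),\\
q_0\bigl(u,(i\pm1,j+3)\bigr)&=\tfrac12\bigl(s(i,j+1)+s(i\pm1,j+2)\bigr),\\
q_0\bigl(u,(i,j+4)\bigr)&=\tfrac14\bigl(s(i,j+1)+s(i-1,j+2)+s(i+1,j+2)+s(i,j+3)\bigr).
\end{align*}
Extend $q_0$ symmetrically, and by zero to all other pairs.

\begin{lemma}\label{lem:grid}
If $u,u'$ are adjacent and $v,v'$ are adjacent, then each of
\[
q_0(u,v),\qquad q_0(u,v)-q_0(u,v'),\qquad q_0(u,v)-q_0(u,v')-q_0(u',v)+q_0(u',v')
\]
has absolute value at most $1$.
\end{lemma}

\begin{proof}
In the coordinates $\bigl(\tfrac{j+i}2,\tfrac{j-i}2\bigr)$, the faces are the vertices of the square lattice and the boxes are its squares. For integers $p,p'$, define a measure $\mu(p,p')$ on the set of unit intervals. If $p'-p\in\{1,2\}$, it is the uniform probability measure on the unit intervals in $[p,p']$; otherwise it is zero. Then $q_0(u,v)=q_+(u,v)+q_+(v,u)$, where $q_+(u,v)$ is the integral of $s$ against $\mu(u_1,v_1)\otimes\mu(u_2,v_2)$.

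The term $q_+(u,v)$ vanishes unless $v$ is at least two columns to the right of $u$. So only one of the two summands of $q_0$ enters any one of our three expressions, and it suffices to treat $q_+$.

The measure $\mu$, and its first difference in either variable, have total variation at most $1$. Write $m_p$ for the unit mass on $[p,p+1]$. The mixed difference
\[ \mu(0,p+1)-\mu(0,p)-\mu(1,p+1)+\mu(1,p) \]
equals $m_0$, $-\tfrac12(m_0+m_1)$, $-\tfrac12(m_0+m_2)$ and $\tfrac12(m_1+m_2)$ for $p=0,1,2,3$, and vanishes otherwise. So it too has total variation at most $1$. Each of the three expressions is, up to sign, the integral of $s$ against a product of two of these measures.
\end{proof}

\section{Proof of the main result, applications to braids}\label{sec:proof}

\subsection{Proof of Theorem~\ref{thm:plat}}
In the language of Section~\ref{sec:templates}, the theorem reads as follows.

\begin{named}{Theorem~\ref{thm:plat}}
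Fix $m\ge4$ and odd $n\ge3$. A balanced plat of width $m$ and height $n$ with alternating borders is minimal, once all its twist regions are sufficiently long.
\end{named}

\begin{proof}
We use the positions of Example~\ref{ex:plat}, and write $s(i,j)$ for the sign of the box at $(i,j)$. The left border is alternating, so there is a sign $\varepsilon_L$ with
\begin{equation}\label{eq:border}
\begin{aligned}
s(i,1)=s(2,3)=s(n-1,3)&=\varepsilon_L &&(i\text{ even}),\\
s(i,2)=s(1,4)=s(n,4)&=-\varepsilon_L &&(i\text{ odd}).
\end{aligned}
\end{equation}
Define $\varepsilon_R$ in the same way on the right. If $m=4$, then the borders overlap and $\varepsilon_L=\varepsilon_R$.

\smallskip
\textbf{Step 1.} \emph{Reduction to a calibration.}
Fix a cone. By Theorem~\ref{thm:linear}, it suffices to show that the diagrams $E$ of Proposition~\ref{prop:match} have at least $|a^k|$ crossings. The template has exactly four detours, one at each corner. At the top left, the face $(1,3)$ is a detour for the box $(2,1)$.

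The disk given by this detour and the crossing disk of the box $(2,1)$ together enclose the single box $(1,2)$. Flype all the crossings of the box $(2,1)$ across it. A twist box is unchanged by being turned over, so the new diagram has the same underlying graph, with the two boxes exchanged. The box of sign $\varepsilon_L$ still has sides $O$ and $(2,2)$, and its crossing disk is now the disk of the detour. The box of sign $-\varepsilon_L$ now has sides $(1,1)$ and $(3,1)$. All other crossing disks are unchanged up to isotopy.

By Lemma~\ref{lem:disks}, after such flypes at some of the corners, the crossing disks match those of $E$. So by Lemma~\ref{lem:calibration} it is enough to find a calibration $q$ of the plat with
\begin{equation}\label{eq:extra}
q\bigl((i,1),(i+2,1)\bigr)=-\varepsilon_L,\qquad q\bigl((i,2m-1),(i+2,2m-1)\bigr)=-\varepsilon_R
\end{equation}
for all odd $i$ with $1\le i\le n-2$. Such a function calibrates each of the flyped diagrams too.

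\smallskip
\textbf{Step 2.} \emph{Definition of $q$.}
Extend $s$ by $s(0,j)=-s(2,j)$ and $s(n+1,j)=-s(n-1,j)$, and by zero elsewhere. On pairs of inner faces let $q=q_0$, except on the pairs in \eqref{eq:extra}. Put $q(O,O)=0$ and $q(O,v)=\gamma(v)$, with $\gamma$ as follows. If $m\ge5$, then $\gamma=\varepsilon_L$ on column $2$, $\gamma=\varepsilon_R$ on column $2m-2$, and $\gamma=0$ elsewhere. If $m=4$, then $\gamma=0$ on the faces adjacent to $O$, and $\gamma=\varepsilon_L$ on all other inner faces. Conditions (C1) and (C2) hold.

\smallskip
\textbf{Step 3.} \emph{Let $u$ be adjacent to $O$, and let $v,v'$ be adjacent inner faces with $\gamma(v)\ne0$ and $\gamma(v')=0$. Then}
\begin{equation}\label{eq:signs}
q(u,v)=0\qquad\text{and}\qquad\gamma(v)\,q(u,v')\le0 .
\end{equation}
The pairs in \eqref{eq:extra} satisfy the second condition, so we need only consider $q_0$.

Suppose first that $m\ge5$. By symmetry we may take $v$ in column $2$ and $v'$ in column $1$ or $3$. The value $q_0(u,v)$ can be nonzero only if $u$ is in column $5$, and hence in row $1$ or $n$. For row $1$ the only candidate is
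\[ q_0\bigl((1,5),(2,2)\bigr)=\tfrac12\bigl(s(2,3)+s(1,4)\bigr)=0, \]
and row $n$ is the same. The value $q_0(u,v')$ can be nonzero only if $u$ and $v'$ lie in the same row, two or four columns apart. If the columns are $\{1,3\}$, it is $-\varepsilon_L$. Otherwise the row is $1$ or $n$, say $1$. For the columns $\{3,5\}$, $\{1,5\}$ and $\{3,7\}$, the values are
\[ -\varepsilon_L,\qquad -\tfrac12\varepsilon_L,\qquad \tfrac14\bigl(-\varepsilon_L+s(1,6)\bigr), \]
by \eqref{eq:border} and the choice of $s(0,j)$. This proves \eqref{eq:signs}.

Now let $m=4$. All boxes in rows $1$ and $n$ have sign $-\varepsilon_L$, and all boxes in rows $2$ and $n-1$ have sign $\varepsilon_L$. The face $v'$ is adjacent to $O$. So $v$ has even coordinates, and lies in row $2$ or $n-1$, or in column $2$ or $6$. If $u-v=(\pm1,\pm3)$, then $v$ lies in row $2$ or $n-1$, and $q_0(u,v)$ is the average of $\varepsilon_L$ and $-\varepsilon_L$. Hence $q_0(u,v)=0$ in all cases. Finally, $q_0(u,v')$ can be nonzero only in rows $1$ and $n$, where it is $-\varepsilon_L$ or $-\varepsilon_L/2$.

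\smallskip
\textbf{Step 4.} \emph{Condition} (C3).
Suppose that neither edge lies on $O$. If no pair from \eqref{eq:extra} is involved, Lemma~\ref{lem:grid} applies. If one is involved, then all four faces lie in two neighbouring columns, and the other three terms of $W_q$ vanish.

Suppose that the edges separate $O$ from $u$ and $O$ from $v$. Then $\gamma(u)=\gamma(v)=0$, so $|W_q|=|q(u,v)|\le1$.

Finally, suppose that one edge separates $O$ from $u$, and the other separates inner faces $v$ and $v'$. Then
\[ |W_q|=|\gamma(v)-\gamma(v')-q(u,v)+q(u,v')|. \]
If $\gamma(v)=\gamma(v')$, then neither face is in column $1$ or $2m-1$, and Lemma~\ref{lem:grid} applies. Otherwise one of the two values of $\gamma$ is zero, and the bound follows from \eqref{eq:signs} and $|q|\le1$.
\end{proof}

We next show that the signs at the corners matter. This gives a negative answer to \cite[Question~1.3]{LMPP} as it was posed, for every width and height.

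\begin{proposition}\label{prop:corner}
A plat with $a_{1,1}a_{2,1}>0$ is not minimal.
\end{proposition}

\begin{proof}
Up to mirror image, $p=a_{1,1}$ and $p'=a_{2,1}$ are positive. After commuting generators, the braid begins with $\sigma_2^p\sigma_1^{p'}$. For $i=1,2$, let $\cap_i$ be the crossingless tangle on the first three strands which has a cap joining positions $i$ and $i+1$, and one vertical strand. Then $\cap_1\sigma_1^{-1}=\cap_1$ and $\cap_1\sigma_2\sigma_1=\cap_2$. Since $\sigma_1^{-1}\sigma_2^p\sigma_1=\sigma_2\sigma_1^p\sigma_2^{-1}$, we get
\[
\cap_1\,\sigma_2^p\sigma_1^{p'}=\cap_1\,\sigma_2\sigma_1^p\sigma_2^{-1}\sigma_1^{p'-1}=\cap_2\,\sigma_1^{p-1}\sigma_2^{-1}\sigma_1^{p'-1},
\]
which has one crossing fewer.
\end{proof}

\begin{remark}\label{rem:inadequate}
Start from the alternating plat whose even rows are positive. Change the signs of $h\ge1$ boxes in odd rows, away from the borders, and not including a whole column. Theorem~\ref{thm:plat} applies to the result. In the all-$A$ state, the two strands of a changed box lie on the same circle, so the diagram is not adequate. Every minimal diagram of an adequate link is adequate \cite{Thi88}, so the link is not adequate either. In the Tait graph containing $O$, the changed boxes form a forest, while the other boxes span. Hence the diagram has Turaev genus $h$, and $c(K)-\spn V_K\ge h$. The number $h$ can have order $mn$.
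\end{remark}

\subsection{Closed braids}

\begin{proof}[Proof of Theorem~\ref{thm:braid}]
The template of Example~\ref{ex:braid} is reduced and has no detours, and all signs are balanced. By Theorem~\ref{thm:criterion}, we need only a calibration. Suppose that the exponents of $\sigma_h$ all have sign $\varepsilon$, and write $j(u)$ for the column of a face $u$.

For $j<h$, let $\alpha_j$ be the function supported on column $j+1$ which assigns to each face the sign of the box on its left. For $j>h$, let $\alpha_j$ be the function supported on column $j-1$ which assigns to each face the sign of the box on its right. Put
\[
q_+(u,v)=\sum_{j<h}[j(u)<j]\,\alpha_j(v)+\varepsilon\,[j(u)<h]\,[j(v)>h]+\sum_{j>h}\alpha_j(u)\,[j(v)>j],
\]
and $q(u,v)=q_+(u,v)+q_+(v,u)$. Conditions (C1) and (C2) are immediate.

Say that an edge has \emph{level} $p$ if it separates columns $p-1$ and $p$. The term of index $j<h$ contributes to $W_q$ only on pairs of edges with levels $\{j,j+1\}$ or $\{j,j+2\}$. The middle term contributes only for the levels $\{h,h+1\}$. The term of index $j>h$ contributes only for the levels $\{j,j+1\}$ or $\{j-1,j+1\}$. These pairs of levels are all distinct, and each contribution has absolute value at most $1$. So (C3) holds.
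\end{proof}

\end{document}
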